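\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Ovoids in polar spaces of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No ovoid of the orthogonal polar space $Q^+(2n-1,q)$ is known for $n\ge 5$. If $q$ is a power of the prime $p$, then the $p$-rank bound of Blokhuis and Moorhouse from 1995 rules out such an ovoid once $n$ exceeds a constant multiple of $\sqrt p$. We lower this threshold to a constant multiple of $\log p$. The proof starts from the hyperplane sections of an ovoid, whose fourth moment forces the dual of the associated code to have very many words of weight $4$. The argument applies to all large partial ovoids, and for these the threshold is best possible up to a factor of order $\log\log p$. We also show that the Hermitian polar space $H(2n-1,q)$ has no ovoid once $n$ exceeds a constant multiple of $(\log q)^6$.
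\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^h$ be a power of a prime $p$. A \emph{partial ovoid} of a finite classical polar space is a set of pairwise nonperpendicular points of that space. It is an \emph{ovoid} if it meets every generator. Deciding which polar spaces have ovoids is one of the main existence problems in finite geometry; see~\cite{DKM} for a survey. By results of Thas~\cite{Thas} and of Gunawardena and Moorhouse~\cite{GM}, only two families remain in rank $n\ge 4$. These are the orthogonal spaces $Q^+(2n-1,q)$, whose ovoids have $q^{n-1}+1$ points, and the Hermitian spaces $H(2n-1,q)$ with $q$ a square, whose ovoids have $q^{n-1/2}+1$ points. Ovoids of $Q^+(7,q)$ were constructed by Kantor~\cite{Kantor} and by Conway, Kleidman and Wilson~\cite{CKW}, among others. In rank $n\ge5$ no example is known, and none is expected.

To our knowledge, the strongest nonexistence result in large rank is still that of Blokhuis and Moorhouse~\cite{BM}: if $Q^+(2n-1,q)$ has an ovoid, then
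\begin{equation}\label{eqn:BM}
p^{n-1}\le\binom{p+2n-2}{2n-1}-\binom{p+2n-4}{2n-1}.
\end{equation}
For large $p$, this excludes only ranks of order at least $\sqrt p$. Moorhouse~\cite{Moorhouse} proved an analogous inequality for Hermitian spaces, whose threshold has the same order.

Feng, Kiermaier, Lin and Schmidt~\cite{FKLS} determined the hyperplane sections of the Desarguesian ovoid of $Q^+(7,q)$, partly from their moments. They then used the MacWilliams identity to show that the dual of the associated code has no nonzero word of weight at most $4$. We apply this passage from hyperplane sections to short dual words to a hypothetical ovoid of larger rank, where the outcome is the opposite. The tangent hyperplanes alone force so many words of weight $4$ that a large part of the cone over the ovoid is nearly closed under addition. From this we deduce that $Q^+(2n-1,q)$ has no ovoid for
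\[
n>C\log p,
\]
where $C$ is an absolute constant (Corollary~\ref{cor:ovoid}). More generally, for odd $q$, a partial ovoid of an orthogonal polar space in $\PG(d-1,q)$ has at most $4q^{d/2+1}e^{-cdh}$ points, where $c>0$ is absolute (Theorem~\ref{thm:orth}). This determines, up to a factor of order $\log\log p$, the largest dimension in which partial ovoids with $p^{d/2-2}$ points exist over $\F_p$ (Corollary~\ref{cor:sharp}). For Hermitian spaces we obtain a threshold of order $(\log q)^6$ (Corollary~\ref{cor:herm}), which improves on~\cite{Moorhouse} for every fixed $h$ and all large $p$.

These results stop short of nonexistence for all $n\ge5$, and our bound on the rank still depends on $p$. The constants are effective but large, so that \eqref{eqn:BM} remains the better bound for small primes. Our tools come from additive combinatorics and are stated where they are used. The idea of turning a biased inner product into a set with small doubling goes back to Ben-Sasson and Zewi~\cite{BZ}. Bhowmick, Dvir and Lovett~\cite{BDL} applied it to matching vector families, which are close relatives of partial ovoids.

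Section~\ref{sec:setup} fixes the notation. In Section~\ref{sec:sections} we compute the moments of the hyperplane sections and extract a set with small doubling. Section~\ref{sec:orth} treats orthogonal spaces and discusses how sharp the result is. Section~\ref{sec:other} treats the other polar spaces.

\section{Partial ovoids and their codes}\label{sec:setup}

Let $V$ be a vector space of dimension $d\ge2$ over $\F_q$, which we also regard as a vector space over $\F_p$. A classical polar space in $\PG(V)=\PG(d-1,q)$ comes with a form $\beta:V\times V\to\F_q$. In the symplectic and Hermitian cases, $\beta$ is the defining form, taken to be linear in its first argument. In the orthogonal case, it is obtained from the defining quadratic form $Q$ by
\[
\beta(x,y)=Q(x+y)-Q(x)-Q(y).
\]
In all cases $\beta$ is $\F_p$-bilinear, and $\beta(x,y)=0$ implies $\beta(y,x)=0$.

Let $O$ be a partial ovoid with $N$ points and let
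\[
S=\{x\in V\setminus\{0\}:\langle x\rangle\in O\}
\]
be the cone over $O$. Then $|S|=(q-1)N$ and, for all $x,y\in S$,
\begin{equation}\label{eqn:perp}
\beta(x,y)=0\iff\langle x\rangle=\langle y\rangle.
\end{equation}
The code $C_O$ is generated by a matrix whose columns represent the points of $O$. For $\xi$ in the dual space $V^*$, let $s(\xi)$ be the number of points of $O$ on which $\xi$ vanishes, so that the codeword belonging to $\xi$ has weight $N-s(\xi)$. We put
\[
\Delta(\xi)=q\,s(\xi)-N.
\]

For a finite subset $A$ of an abelian group, $kA-lA$ denotes the set of all elements $x_1+\dots+x_k-y_1-\dots-y_l$ with $x_i,y_j\in A$. The \emph{energy} of $A$ is
\[
E(A)=|\{(x_1,x_2,x_3,x_4)\in A^4:x_1+x_2=x_3+x_4\}|.
\]
Logarithms without a subscript are natural, and the constants implied by $O(\cdot)$ are absolute.

\section{The hyperplane sections of $O$}\label{sec:sections}

The aim of this section is the following result, which holds in every classical polar space.

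\begin{thm}\label{thm:doubling}
There is an absolute constant $a\ge1$ with the following property. Suppose that $N\ge 2q$ and put
\[
K=16q^{d+2}/N^2.
\]
Then $K\ge 4q^2$, and $S$ has a subset $A$ such that
\[
|A|\ge q^{d/2}K^{-a}\qquad\text{and}\qquad |kA-lA|\le K^{a(k+l)}|A|\quad\text{for all $k,l\ge1$}.
\]
\end{thm}

The plan is as follows. We first express $E(S)$ as the fourth moment of the hyperplane sections, which is a form of the MacWilliams identity. We then bound this moment from below using only the tangent hyperplanes at the points of $O$. Two standard theorems turn the resulting energy bound into the set $A$.

\begin{lemma}\label{lem:moments}
We have
\[
\sum_{\xi\in V^*}\Delta(\xi)^2=q^d|S|\qquad\text{and}\qquad\sum_{\xi\in V^*}\Delta(\xi)^4=q^dE(S).
\]
\end{lemma}
\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$. The nonzero vectors of a point of $O$ contribute $q-1$ to $\sum_{x\in S}\psi(\xi(x))$ if $\xi$ vanishes on that point, and $-1$ otherwise. Hence
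\[
\sum_{x\in S}\psi(\xi(x))=\Delta(\xi).
\]
Now expand $|\Delta(\xi)|^2$ and $|\Delta(\xi)|^4$. Both identities follow because $\sum_{\xi}\psi(\xi(v))$ equals $q^d$ for $v=0$ and vanishes for all other $v\in V$.
\end{proof}

\begin{lemma}\label{lem:tangent}
If $N\ge2$, then $\Delta(\xi)=q-N$ for at least $|S|$ elements $\xi\in V^*$. In particular,
\[
(N-q)^2\le q^d\qquad\text{and}\qquad E(S)\ge q^{-d}(N-q)^4|S|.
\]
\end{lemma}
\begin{proof}
For $v\in S$, define $\xi_v\in V^*$ by $\xi_v(x)=\beta(x,v)$. By \eqref{eqn:perp} we have $s(\xi_v)=1$, and so $\Delta(\xi_v)=q-N$.

It remains to check that the $\xi_v$ are distinct. Suppose that $\xi_v=\xi_w$ with $v,w\in S$. Then $\beta(w,v)=\beta(w,w)=0$, so $w=tv$ for some $t\in\F_q^*$. Choose $u\in S$ outside $\langle v\rangle$. Then $\beta(u,tv)=\beta(u,v)\ne0$, which forces $t=1$. The two inequalities now follow from Lemma~\ref{lem:moments}.
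\end{proof}

We need the Balog--Szemer\'edi--Gowers theorem~\cite{BS,Gowers} and the Pl\"unnecke--Ruzsa inequality. Both can be found in~\cite[Sections~2.5 and~6.5]{TV}.

\begin{thm}\label{thm:BSG}
There is an absolute constant $a_0>0$ such that the following hold for finite nonempty subsets of any abelian group.
\begin{enumerate}
\item[(i)] If $K\ge2$ and $E(X)\ge|X|^3/K$, then $X$ has a subset $A$ with $|A|\ge K^{-a_0}|X|$ and $|A-A|\le K^{a_0}|A|$.
\item[(ii)] If $|A-A|\le L|A|$, then $|kA-lA|\le L^{k+l}|A|$ for all $k,l\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Since $N\ge2q$, we have $N-q\ge N/2$. The first inequality of Lemma~\ref{lem:tangent} therefore gives $N\le2q^{d/2}$, that is $K\ge4q^2$. The second gives
\[
\frac{E(S)}{|S|^3}\ge\frac{(N/2)^4}{q^d(q-1)^2N^2}\ge\frac1K.
\]
Let $A\subseteq S$ be the set supplied by Theorem~\ref{thm:BSG}(i). As $|S|\ge N\ge q^{d/2}K^{-1/2}$, we have $|A|\ge q^{d/2}K^{-a_0-1/2}$. By Theorem~\ref{thm:BSG}(ii), the claim holds with $a=a_0+1$.
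\end{proof}

The following remark is not needed later, but it shows why rank $4$ is special. In an orthogonal space, no three points of $O$ are collinear. Write $A'_4$ for the number of words of weight $4$ in $C_O^\perp$. Sorting the solutions of $x_1+x_2+x_3+x_4=0$ in $S$ by the number of points involved, we find that
\[
E(S)=24A'_4+3N(N-1)(q-1)^2+N(q-1)(q^2-3q+3).
\]
For an ovoid of $Q^+(2n-1,q)$ and large $q$, the last two terms add up to about $3q^{2n}$, while the lower bound in Lemma~\ref{lem:tangent} is about $q^{3n-4}$. For $n=4$ this leaves room for $A'_4=0$, which holds for the Desarguesian ovoid~\cite[Section~5]{FKLS}. For $n\ge5$ it forces $A'_4$ to be of order at least $q^{3n-4}$.

\section{Orthogonal polar spaces}\label{sec:orth}

We now prove our main bound.

\begin{thm}\label{thm:orth}
There is an absolute constant $c>0$ such that, for every odd prime power $q=p^h$, every partial ovoid of an orthogonal polar space in $\PG(d-1,q)$ has at most
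\[
4q^{d/2+1}e^{-cdh}
\]
points.
\end{thm}

Call a subset of a vector space over $\F_p$ \emph{progression-free} if its elements satisfy $x+y=2z$ only when $x=y=z$. We shall see that $S$ becomes progression-free when one vector is kept from each point. The set from Theorem~\ref{thm:doubling} can be mapped onto a dense subset of a quotient space without creating progressions. There we apply the following theorem of Ellenberg and Gijswijt~\cite[Theorem~4]{EG}, which builds on the method of Croot, Lev and Pach~\cite{CLP}.

\begin{thm}\label{thm:EG}
Let $p$ be an odd prime and let $X\subseteq\F_p^m$ be progression-free. Then $|X|\le3M$, where $M$ is the number of elements of $\{0,1,\dots,p-1\}^m$ whose coordinates sum to at most $(p-1)m/3$.
\end{thm}

The coordinate sum of a uniformly random element of $\{0,1,\dots,p-1\}^m$ has mean $(p-1)m/2$. Hoeffding's inequality thus gives $M\le e^{-m/18}p^m$, and so
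\begin{equation}\label{eqn:EG}
|X|\le3e^{-m/18}p^m.
\end{equation}
The quotient in the next proof is a standard modelling device; compare~\cite{GR}.

\begin{lemma}\label{lem:model}
Let $p$ be odd and let $B$ be a nonempty progression-free subset of $V$ with $|2B-2B|\le L|B|$. Then
\[
\log_p|B|\le18\log(3pL).
\]
\end{lemma}
\begin{proof}
Put $D=2B-2B$, and let $U$ be an $\F_p$-subspace of $V$ that is maximal subject to $U\cap D=\{0\}$. If $v\notin U$, then by maximality $u+tv\in D$ for some $u\in U$ and $t\in\F_p^*$. Hence every coset of $U$ contains an $\F_p$-multiple of an element of $D$. Writing $|V/U|=p^m$, we obtain
\[
p^m\le p|D|\le pL|B|.
\]
For $x,y,z\in B$, both $x-y$ and $x+y-2z$ belong to $D$, so they lie in $U$ only if they are zero. Therefore $B$ maps injectively to $V/U$, and its image is progression-free. From \eqref{eqn:EG} we get
\[
|B|\le3e^{-m/18}p^m\le3pLe^{-m/18}|B|.
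\]
Thus $m\le18\log(3pL)$, and the claim follows from $|B|\le p^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Let $a$ be the constant in Theorem~\ref{thm:doubling} and put $c=1/(4(73a+37))$. Since $c<1/2$ and $p\ge3$, the asserted bound is at least $4q$. We may therefore assume that $N\ge2q$. Let $K$ and $A$ be as in Theorem~\ref{thm:doubling}.

Form $B\subseteq A$ by keeping exactly one vector of $A$ from each point that contains one. Then $|B|\ge|A|/q$. Suppose that $x,y,z\in B$ satisfy $x+y=2z$. Since $Q$ vanishes on $S$, we have
\[
\beta(x,y)=Q(2z)-Q(x)-Q(y)=0.
\]
By \eqref{eqn:perp} and the choice of $B$, this gives $x=y=z$. Hence $B$ is progression-free.

We have $|2B-2B|\le K^{4a}|A|\le L|B|$ with $L=qK^{4a}$. Moreover $3pL\le q^3K^{4a}\le K^{4a+2}$, because $K\ge4q^2$. Lemma~\ref{lem:model} yields
\[
\log_p|B|\le18(4a+2)\log K.
\]
On the other hand, $|B|\ge q^{d/2}K^{-a-1}$ and $\log p>1$, so that
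\[
\log_p|B|\ge\tfrac12dh-(a+1)\log K.
\]
Together these give $\frac12dh\le(73a+37)\log K$, that is $K\ge e^{2cdh}$. Since $N=4q^{d/2+1}K^{-1/2}$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:ovoid}
There is an absolute constant $C$ such that, for every prime $p$ and every $h\ge1$, the polar space $Q^+(2n-1,p^h)$ has no ovoid when $n>C\log p$.
\end{corollary}
\begin{proof}
Take $C=2/c$ and suppose that an ovoid exists. If $p$ is odd, then Theorem~\ref{thm:orth} with $d=2n$ gives $q^{n-1}<4q^{n+1}e^{-2cnh}$. Hence
\[
2cnh<\log4+2h\log p\le4h\log p,
\]
and so $n<C\log p$. If $p=2$, then \eqref{eqn:BM} reads $2^{n-1}\le2n$, and so $n\le4<C\log2$.
\end{proof}

We next examine how sharp Theorem~\ref{thm:orth} is. The construction below uses the familiar fact that a short nonzero integer vector is not singular modulo $p$. The same principle underlies the ovoids in~\cite{CKW} and one of the matching vector families in~\cite{DGY}.

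\begin{lemma}\label{lem:lower}
Let $p$ be an odd prime and let $d\ge4$. Every nondegenerate orthogonal polar space in $\PG(d-1,p)$ has a partial ovoid with at least $(p/d)^{(d-3)/2}$ points.
\end{lemma}
\begin{proof}
In suitable coordinates we have
\[
Q(u,v,x_1,\dots,x_{d-3},w)=uv+x_1^2+\dots+x_{d-3}^2+\lambda w^2
\]
for some $\lambda\in\F_p^*$. For each $x\in\mathbb{Z}^{d-3}$ with $0\le x_i<\sqrt{p/d}$ for all $i$, let $P(x)$ be the reduction modulo $p$ of $(1,-\|x\|^2,x,0)$. There are at least $(p/d)^{(d-3)/2}$ such $x$. We have $Q(P(x))=0$ and
\[
\beta(P(x),P(y))\equiv-\|x-y\|^2\pmod p.
\]
This is nonzero for $x\ne y$, because then $0<\|x-y\|^2<p$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $D(p)$ be the largest $d$ for which some orthogonal polar space in $\PG(d-1,p)$ has a partial ovoid with at least $p^{d/2-2}$ points. For all sufficiently large primes $p$, we have
\[
\left\lfloor\frac{\log p}{\log\log p}\right\rfloor\le D(p)\le\frac5c\log p.
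\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:orth}, such a partial ovoid can exist only if $cd\le\log4+3\log p\le5\log p$. For $d=\lfloor\log p/\log\log p\rfloor$ we have $d^d\le p$, so the partial ovoid in Lemma~\ref{lem:lower} has at least $p^{(d-3)/2}d^{-d/2}\ge p^{d/2-2}$ points.
\end{proof}

Thus, to improve Corollary~\ref{cor:ovoid} by more than a factor of order $\log\log p$, one needs an argument that can tell an ovoid from a partial ovoid that is $p$ times smaller. A bound on the rank independent of $p$ would follow from the following strengthening of Theorem~\ref{thm:orth}, which we have not been able to prove.

\begin{conjecture}
There are absolute constants $c_1,c_2>0$ such that every partial ovoid of $Q^+(2n-1,q)$ has at most $c_1q^{n-1}e^{-c_2n}$ points.
\end{conjecture}

\section{The other polar spaces}\label{sec:other}

A partial ovoid of a Hermitian or symplectic space can contain three collinear points, so the argument of Section~\ref{sec:orth} does not apply. We use subspaces in place of progressions and obtain a weaker threshold that holds for all types.

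\begin{thm}\label{thm:general}
There is an absolute constant $C'$ such that, if a classical polar space in $\PG(d-1,q)$ has a partial ovoid with at least $q^{d/2-2}$ points, then $d\le C'(\log q)^6$.
\end{thm}

We shall show that $2A-2A$ contains a large $\F_p$-subspace, and that such a subspace would produce two perpendicular points of $O$. The first step is the case of a single set in Sanders's quantitative Bogolyubov--Ruzsa lemma~\cite[Theorem~1.1]{Sanders}, with a slightly weakened bound on the size.

\begin{thm}\label{thm:sanders}
Let $A$ be a finite nonempty subset of an abelian group with $|A-A|\le L|A|$, where $L\ge2$. Then $2A-2A$ contains a set $W+P$, where $W$ is a finite subgroup and
\[
P=\{l_1g_1+\dots+l_rg_r: l_i\in\mathbb{Z},\ |l_i|\le L_i\}
\]
for some group elements $g_i$ and bounds $L_i\ge0$, such that
\[
r=O((\log L)^6)\qquad\text{and}\qquad|W+P|\ge\exp(-O((\log L)^7))\,|A|.
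\]
\end{thm}

We call an $\F_p$-subspace $T$ of $V$ \emph{null} if $\beta$ vanishes on $T\times T$.

\begin{lemma}\label{lem:null_small}
Let $A$ be a nonempty subset of $S$ and let $T$ be a null subspace with $|A+T|\le L|A|$. Then $|T|<q^2L$.
\end{lemma}
\begin{proof}
The set $A$ meets at most $L|A|/|T|$ cosets of $T$, so some coset $x+T$ contains at least $|T|/L$ elements of $A$. As $\beta(t,x)$ takes at most $q$ values, there is a set $T'\subseteq T$ with $|T'|\ge|T|/(qL)$ such that $x+T'\subseteq A$ and $\beta(t,x)$ is constant for $t\in T'$.

Let $t,t'\in T'$. Since $x+t'\in S$, we have $\beta(x+t',x+t')=0$, and therefore
\[
\beta(x+t,x+t')=\beta(t-t',x+t')=\beta(t,x)-\beta(t',x)+\beta(t-t',t')=0.
\]
By \eqref{eqn:perp}, all vectors in $x+T'$ span the same point. Hence $|T'|\le q-1$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:null_large}
Let $W$ be an $\F_p$-subspace of $V$ and let $T$ be maximal among the null subspaces of $W$. Then, with dimensions taken over $\F_p$,
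\[
\dim W\le(h+1)\dim T+2h.
\]
\end{lemma}
\begin{proof}
The subspace $W'=\{v\in W:\beta(v,t)=0\text{ for all }t\in T\}$ contains $T$ and has codimension at most $h\dim T$ in $W$. Let $W''$ be a complement of $T$ in $W'$. It suffices to show that $\dim W''\le2h$.

The coordinates of $\beta(v,v)$ with respect to a basis of $\F_q$ over $\F_p$ are $h$ quadratic forms on $W''$. If $\dim W''>2h$, then they have a common zero $v\ne0$ by the Chevalley--Warning theorem. But then $T+\F_pv$ is null, which contradicts the maximality of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By enlarging $C'$, we may assume that $d\ge8$. Then $N\ge q^2\ge2q$, so Theorem~\ref{thm:doubling} applies, with $K\le16q^6\le q^{10}$. Putting $b=50a$, we obtain a set $A\subseteq S$ with
\[
|A|\ge q^{d/2-b}\qquad\text{and}\qquad|A-A|\le|3A-2A|\le q^b|A|.
\]
Apply Theorem~\ref{thm:sanders} with $L=q^b$. The subgroup $W$ is an $\F_p$-subspace of $V$, and it lies in $2A-2A$ because $0\in P$. The set $P$ lies in the $\F_p$-span of $g_1,\dots,g_r$, so $|P|\le p^r$. Therefore
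\begin{equation}\label{eqn:Wlarge}
\log|W|\ge\log|W+P|-r\log p\ge\tfrac12d\log q-O((\log q)^7).
\end{equation}

Now let $T$ be a maximal null subspace of $W$. Since $A+T\subseteq3A-2A$, Lemma~\ref{lem:null_small} gives $|T|<q^{b+2}$, that is $\dim T<(b+2)h$. By Lemma~\ref{lem:null_large} we have $\dim W=O(h^2)$, and so $\log|W|=O((\log q)^2)$. Comparing this with \eqref{eqn:Wlarge}, we conclude that $d=O((\log q)^6)$.
\end{proof}

An ovoid of $H(2n-1,q)$ has more than $q^{n-2}$ points, so Theorem~\ref{thm:general} applies to it with $d=2n$.

\begin{corollary}\label{cor:herm}
For every square prime power $q$, the polar space $H(2n-1,q)$ has no ovoid when $2n>C'(\log q)^6$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BS}
A.~Balog and E.~Szemer\'edi, \emph{A statistical theorem of set addition}, Combinatorica \textbf{14} (1994), 263--268.

\bibitem{BZ}
E.~Ben-Sasson and N.~Zewi, \emph{From affine to two-source extractors via approximate duality}, Proc. 43rd ACM Symposium on Theory of Computing, 2011, 177--186.

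\bibitem{BDL}
A.~Bhowmick, Z.~Dvir, and S.~Lovett, \emph{New bounds for matching vector families}, SIAM J. Comput. \textbf{43} (2014), 1654--1683.

\bibitem{BM}
A.~Blokhuis and G.~E. Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem{CKW}
J.~H. Conway, P.~B. Kleidman, and R.~A. Wilson, \emph{New families of ovoids in $O_8^+$}, Geom. Dedicata \textbf{26} (1988), 157--170.

\bibitem{CLP}
E.~Croot, V.~F. Lev, and P.~P. Pach, \emph{Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small}, Ann. of Math. (2) \textbf{185} (2017), 331--337.

\bibitem{DKM}
J.~De~Beule, A.~Klein, and K.~Metsch, \emph{Substructures of finite classical polar spaces}, in: Current Research Topics in Galois Geometry, Nova Science Publishers, 2011.

\bibitem{DGY}
Z.~Dvir, P.~Gopalan, and S.~Yekhanin, \emph{Matching vector codes}, SIAM J. Comput. \textbf{40} (2011), 1154--1178.

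\bibitem{EG}
J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\mathbb{F}_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

\bibitem{FKLS}
T.~Feng, M.~Kiermaier, P.~Lin, and K.-U. Schmidt, \emph{Linear codes associated with the Desarguesian ovoids in $Q^+(7,q)$}, arXiv preprint, August 2022.

\bibitem{Gowers}
W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

\bibitem{GR}
B.~Green and I.~Z. Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. London Math. Soc. (2) \textbf{75} (2007), 163--175.

\bibitem{GM}
A.~Gunawardena and G.~E. Moorhouse, \emph{The non-existence of ovoids in $O_9(q)$}, European J. Combin. \textbf{18} (1997), 171--173.

\bibitem{Kantor}
W.~M. Kantor, \emph{Ovoids and translation planes}, Canad. J. Math. \textbf{34} (1982), 1195--1207.

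\bibitem{Moorhouse}
G.~E. Moorhouse, \emph{Some $p$-ranks related to Hermitian varieties}, J. Statist. Plann. Inference \textbf{56} (1996), 229--241.

\bibitem{Sanders}
T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{TV}
T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Thas}
J.~A. Thas, \emph{Ovoids and spreads of finite classical polar spaces}, Geom. Dedicata \textbf{10} (1981), 135--143.

\end{thebibliography}

\end{document}
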